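# The minimal representation of $O(p,q)$: unitarity via a jump across the light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Ørsted realized the minimal representation of $O(p,q)$ on the kernel of the Yamabe operator of $S^{p-1}\times S^{q-1}$. We give a short proof of their theorem, including the explicit inner product. A solution on the light cone extends to a homogeneous solution of the flat ultrahyperbolic equation on each side of the cone. The jump of its derivative defines a pairing which is visibly invariant under the group, and the equation $\varphi''=\alpha^2\varphi$ shows that this pairing is positive. Irreducibility then follows from one differentiation.

**Contents**

§1. Introduction
§2. Geometry of the light cone
§3. The minimal representation of $O(p,q)$

## §1. Introduction

**1.0.** The minimal representation $\varpi^{p,q}$ of $G=O(p,q)$ was constructed by Kostant [11] for $p=q=4$, and by Binegar and Zierau [1] for $p+q$ even. Kobayashi and Ørsted [9] obtained it from the conformal geometry of $S^{p-1}\times S^{q-1}$; a recent account is [12]. In this model the action and the $K$-types are easy to write down. The substance lies in irreducibility and, above all, in unitarity, because the invariant inner product involves a non-local operator. Our purpose is to derive both from an elementary boundary value problem.

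**1.1.** Several proofs are available. In [9], unitarity is deduced from a formula for the spectrum of the Knapp–Stein operators, and irreducibility from the branching laws of the sequel [10]. There is also an approach through dual pairs [14].

The more elementary proofs work with the Lie algebra. Binegar and Zierau verify infinitesimal invariance of an explicit form. Howe and Tan [8, Lemma 2.3 and §6.1] compute the four transitions from a $K$-type to its neighbours, and then determine the submodules and Hermitian forms. The spectrum generating method [2], [3] obtains such transitions from a commutator identity, and leads to a recursion between neighbouring $K$-types.

Our proof of unitarity uses neither the Lie algebra nor any relation between different $K$-types.

**1.2.** Let $p,q\ge2$, $n=p+q$, $\mu=2-\frac n2$ and $K=O(p)\times O(q)$. Write $\mathfrak g$ for the complexified Lie algebra of $G$. For $z=(x,y)\in\mathbb R^p\times\mathbb R^q$ put
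$$
Q=|x|^2-|y|^2,\qquad \square=\Delta_x-\Delta_y,\qquad \Xi=\{z\ne0: Q(z)=0\}.
$$
Let $S^\nu(\Xi)$ be the space of smooth functions on $\Xi$ that are positively homogeneous of degree $\nu$. The group acts by $(\gamma f)(z)=f(\gamma^{-1}z)$. Restriction to $M=S^{p-1}\times S^{q-1}\subset\Xi$ identifies $S^\nu(\Xi)$ with $C^\infty(M)$. For $\nu=\mu$ this gives the conformal action [9, (3.4.3)].

The metric $g_{S^{p-1}}\oplus(-g_{S^{q-1}})$ on $M$ has scalar curvature $(p-q)(n-3)$. Its Yamabe operator is therefore
$$
\widetilde\Delta_M=B-A,\qquad A=\left(\tfrac p2-1\right)^2-\Delta_{S^{p-1}},\qquad B=\left(\tfrac q2-1\right)^2-\Delta_{S^{q-1}}.
$$
We set $V=\operatorname{Ker}\widetilde\Delta_M\subset S^\mu(\Xi)$, and write $V_K$ for its space of $K$-finite vectors.

**Theorem A** ([9, Theorems 3.4.2 and 3.6.1]). *The space $V$ is $G$-stable. The resulting representation $\varpi^{p,q}$ has the following properties.*

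1) *In terms of spherical harmonics,*
$$V_K=\bigoplus_{a,b\in\mathbb N,\ a+\frac p2=b+\frac q2}\mathcal H^a(\mathbb R^p)\boxtimes\mathcal H^b(\mathbb R^q).$$

2) *If $V\neq0$, its infinitesimal character is $(1,\frac n2-2,\frac n2-3,\dots,1,0)$.*

3) *$V\ne0$ exactly when $n$ is even.*

4) *For $n$ even and $(p,q)\ne(2,2)$, the representation $V$ is irreducible and $V_K$ is unitarizable.*

Let $\langle\ ,\ \rangle$ be the inner product of $L^2(M)$ for the standard measure $d\omega$. Put $D_p=A^{1/4}$, $D_q=B^{1/4}$ and $\mathcal V=\operatorname{Dom}(D_p)\cap\operatorname{Dom}(D_q)\subset L^2(M)$.

**Theorem B** ([9, Theorem 3.9]). *Let $n$ be even and $(p,q)\ne(2,2)$. Then $(f,g)=\langle D_pf,D_pg\rangle$ is a $G$-invariant inner product on $V$. The completion of $V$ is*
$$
\overline V=\{f\in\mathcal V: D_pf=D_qf\}=\{f\in\mathcal V:\widetilde\Delta_Mf=0\text{ as a distribution}\},
$$
*with $(f,f)=\frac14\|(D_p+D_q)f\|^2_{L^2(M)}$. It carries an irreducible unitary representation of $G$.*

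Together these form the main result proved in [9], announced in its introduction as Theorem B(1). The other models and the branching laws listed there belong to later papers, and we do not treat them.

**1.3.** The model for our argument is the classical Möbius invariance of $\sum_k|k|\,|\hat f(k)|^2$ on the circle, which one sees by pairing $f$ with the normal derivative of its harmonic extension. Here the circle is replaced by $\Xi$, and its two sides by the regions $\pm Q\ge0$.

Several ingredients are borrowed.

- The use of $\square$ to prove that $V$ is $G$-stable goes back to Dirac [4].
- The invariant integral in §2.4 and the argument in §3.5 are standard.
- The coefficient in (3.4.1) is a special value of the coefficient $A^{++}$ of [8].
- The idea of obtaining conformally covariant operators from boundary asymptotics is familiar in scattering theory; see Graham–Zworski [6] and, for passage across a light cone, Vasy [13].
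- For $SO(3,2)$, Flato and Fronsdal [5] described the singleton by boundary values of fields on anti-de Sitter space.

The step we have not found in the literature is the proof of unitarity by the jump formula, Proposition 3.2.

**1.4.** Section 2 sets up three invariant objects: the space $V$, a pairing, and the jump. Section 3 computes the jump and proves both theorems. We quote only the basic theory of spherical harmonics and, in §3.5, the Harish-Chandra parametrization of infinitesimal characters.

Notation: $\mathbb N$ contains $0$, and "homogeneous" refers to positive dilations.

## §2. Geometry of the light cone

**2.1.** Let $\mathcal H^a(\mathbb R^p)$ be the space of harmonic homogeneous polynomials of degree $a$, restricted to $S^{p-1}$.

**Fact 2.1** (see e.g. [7]). *The spaces $\mathcal H^a(\mathbb R^p)\boxtimes\mathcal H^b(\mathbb R^q)$, $a,b\in\mathbb N$, are non-zero, irreducible and mutually inequivalent $K$-modules. On them $A$ acts by $(a+\frac p2-1)^2$ and $B$ by $(b+\frac q2-1)^2$. Their Hilbert sum is $L^2(M)$, and the expansion of a smooth function converges in $C^\infty(M)$.*

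**2.2.** Let $F$ be homogeneous of degree $\mu$ on a conic subset of $\mathbb R^n$. Where $x\ne0$ and $y\neq0$, we may write
$$
F(r\xi,s\eta)=r^{1-\frac p2}s^{1-\frac q2}\,u(t,\xi,\eta),\qquad t=\log\frac rs,\quad(\xi,\eta)\in M, \tag{2.2.1}
$$
because the prefactor has degree $\mu$. Primes will denote derivatives in $t$.

**Lemma 2.2.** *Wherever $F$ is smooth and $r,s>0$,*
$$
\square F=r^{1-\frac p2}s^{1-\frac q2}\left(\frac{u''-Au}{r^2}-\frac{u''-Bu}{s^2}\right). \tag{2.2.2}
$$

*Proof.* In polar coordinates $\Delta_x=r^{-2}\big((r\partial_r+\frac p2-1)^2-A\big)$, and similarly for $\Delta_y$. The prefactor in (2.2.1) removes the shifts $\frac p2-1$ and $\frac q2-1$. On $u$ we have $r\partial_r=-s\partial_s=\partial_t$. ∎

**2.3.** On the cone, the two terms $u''$ in (2.2.2) cancel.

**Proposition 2.3.** *The space $V$ is $G$-stable.*

*Proof.* Every $f\in S^\mu(\Xi)$ has a smooth homogeneous extension $F$ to a conic neighbourhood of $\Xi$; for instance, take $u$ independent of $t$. For any such extension, (2.2.2) at $r=s=1$ gives $(\square F)|_M=(B-A)f$. Thus $f\in V$ if and only if $\square F$ vanishes on $\Xi$. This condition is $G$-invariant. ∎

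**2.4.** Next we recall the duality between the degrees $\mu-2$ and $\mu$.

**Lemma 2.4.** *For $j\in S^{\mu-2}(\Xi)$, $g\in S^\mu(\Xi)$ and $\gamma\in G$, we have $\langle\gamma j,\gamma g\rangle=\langle j,g\rangle$.*

*Proof.* The measure $dm=2\delta(Q)\,dx\,dy=r^{n-3}dr\,d\omega$ on $\Xi$ is $G$-invariant, and $j\bar g$ has degree $2-n$. For any norm $\|\cdot\|$ on $\mathbb R^n$, integration of $dr/r$ along each ray gives
$$
\int_{\{z\in\Xi\,:\,1\le\|z\|\le e\}}j\bar g\,dm=\langle j,g\rangle .
$$
The substitution $z\mapsto\gamma z$ merely replaces one norm by another. ∎

**2.5.** Put $\Omega_\pm=\{z\ne0:\pm Q(z)\ge0\}$. These regions have the common smooth boundary $\Xi$.

**Definition 2.5.** Let $\mathcal E$ be the space of continuous functions $F$ on $\mathbb R^n\setminus\{0\}$, homogeneous of degree $\mu$, whose restrictions $F_\pm$ to $\Omega_\pm$ are smooth up to the boundary and satisfy $\square F_\pm=0$.

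Since $F_+=F_-$ on $\Xi$, their differentials there differ by a multiple of $dQ$. The *jump* $J_F\in S^{\mu-2}(\Xi)$ is defined by
$$
dF_--dF_+=J_F\,dQ\qquad\text{at the points of }\Xi .
$$

As $G$ preserves $Q$ and $\square$, it acts on $\mathcal E$, and
$$
J_{\gamma F}=\gamma J_F\qquad(\gamma\in G). \tag{2.5.1}
$$
At the points of $M$ we have $dt=\frac12dQ$. Hence, in the notation (2.2.1),
$$
J_F|_M=\tfrac12\big(u'(0-)-u'(0+)\big). \tag{2.5.2}
$$

## §3. The minimal representation of $O(p,q)$

**3.1.** Let $\Lambda=(\frac p2-1+\mathbb N)\cap(\frac q2-1+\mathbb N)$. For $\alpha\in\Lambda$ put
$$
V_\alpha=\mathcal H^a(\mathbb R^p)\boxtimes\mathcal H^b(\mathbb R^q),\qquad \alpha=a+\tfrac p2-1=b+\tfrac q2-1 .
$$
Then $A=B=\alpha^2$ on $V_\alpha$, and $a+b-2\alpha=\mu$.

By Fact 2.1, a smooth function lies in $\operatorname{Ker}(B-A)$ exactly when its expansion has the form $f=\sum_{\alpha\in\Lambda}f_\alpha$ with $f_\alpha\in V_\alpha$. If $n$ is odd, $\Lambda$ is empty. If $n$ is even, $\Lambda=\frac12\max(p,q)-1+\mathbb N$. This proves Theorem A (1) and (3).

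From now on $n$ is even. The form in Theorem B is
$$
(f,g)=\sum_{\alpha\in\Lambda}\alpha\,\langle f_\alpha,g_\alpha\rangle\qquad(f,g\in V). \tag{3.1.1}
$$
It is continuous in the $C^\infty$ topology. For $(p,q)\ne(2,2)$ it is positive definite, since then $\min\Lambda\ge\frac12$.

**3.2.** The following proposition identifies this form with the jump.

**Proposition 3.2.**

1) *Every $f\in V_K$ is the restriction to $\Xi$ of some $F\in\mathcal E$.*

2) *If $F\in\mathcal E$ is any extension of $f\in V$, then*
$$
\langle J_F,g\rangle=(f,g)\qquad\text{for all }g\in V. \tag{3.2.1}
$$

*Proof.* 1) We may assume $f\in V_\alpha$. Let $h(x,y)$ be the polynomial of bidegree $(a,b)$ with $h|_M=f$, and put
$$
F=\frac{h(x,y)}{\max(|x|,|y|)^{2\alpha}} .
$$
This function is continuous and has degree $\mu$. It is smooth on $\Omega_+$, where $x\ne0$, and on $\Omega_-$, where $y\ne0$.

In the notation (2.2.1) we have $u=e^{-\alpha|t|}f$, so $u''=Au=Bu$ for $t\neq0$. By Lemma 2.2, $\square F_\pm$ vanishes on a dense subset of $\Omega_\pm$, and hence on all of it.

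2) By linearity and continuity we may assume $g\in V_\alpha$. The function
$$u=|x|^{\frac p2-1}|y|^{\frac q2-1}F$$
is continuous on $\mathbb R^n\setminus\{0\}$, because $p,q\ge2$, and it has degree $0$. It is therefore bounded. So $\varphi(t)=\langle u(t,\cdot),g\rangle$ is a bounded continuous function on $\mathbb R$.

Pair (2.2.2) with $g$, using that $A$ and $B$ are symmetric and $Ag=Bg=\alpha^2g$. We get
$$
(r^{-2}-s^{-2})(\varphi''-\alpha^2\varphi)=0\qquad(t\ne0).
$$
Thus $\varphi''=\alpha^2\varphi$ on each open half-line. Boundedness and continuity force
$$\varphi(t)=e^{-\alpha|t|}\langle f,g\rangle,$$
also when $\alpha=0$. Now (2.5.2) gives $\langle J_F,g\rangle=\alpha\langle f,g\rangle=(f,g)$. ∎

*Remark 3.2.* Uniqueness of the extension is neither asserted nor needed, since (3.2.1) holds for every extension in $\mathcal E$.

**3.3.** Unitarity follows at once.

**Theorem 3.3.** *The form (3.1.1) is $G$-invariant.*

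*Proof.* Let $f\in V_K$, $g\in V$ and $\gamma\in G$. Choose an extension $F\in\mathcal E$ of $f$. Then $\gamma F\in\mathcal E$ extends $\gamma f$. By (3.2.1), (2.5.1) and Lemma 2.4,
$$
(\gamma f,\gamma g)=\langle J_{\gamma F},\gamma g\rangle=\langle\gamma J_F,\gamma g\rangle=\langle J_F,g\rangle=(f,g).
$$
Since $V_K$ is dense in $V$, the identity holds for all $f\in V$. ∎

**3.4.** With unitarity in hand, it suffices to move through the $K$-types in one direction.

**Proposition 3.4.** *If $(p,q)\ne(2,2)$, the $(\mathfrak g,K)$-module $V_K$ is irreducible.*

*Proof.* Put $v=x_1+ix_2$ and $w=y_1+iy_2$. The vector field
$$
Z=v(\partial_{y_1}+i\partial_{y_2})+w(\partial_{x_1}+i\partial_{x_2})
$$
is a linear combination of the fields $x_k\partial_{y_l}+y_l\partial_{x_k}$, so it represents an element of $\mathfrak g$. It satisfies $Zv=Zw=0$ and $Z|x|^2=2vw$. The non-zero vectors $e_\alpha=(v^aw^b|x|^{-2\alpha})|_\Xi\in V_\alpha$ therefore satisfy
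$$
Ze_\alpha=-2\alpha\,e_{\alpha+1}. \tag{3.4.1}
$$

A non-zero submodule $U$ is a sum of some of the $V_\alpha$. Since every $\alpha\in\Lambda$ is positive, (3.4.1) shows that $U$ contains $V_\alpha$ for all large $\alpha$. The sum of the remaining $V_\alpha$ is $U^\perp$, which is a submodule by Theorem 3.3. If it were non-zero, it too would contain $V_\alpha$ for all large $\alpha$, which is impossible. Hence $U=V_K$. ∎

A closed $G$-stable subspace $W\subset V$ is preserved by the projections onto the $K$-types. So $W\cap V_K$ is a $(\mathfrak g,K)$-submodule which is dense in $W$, and $W$ is $0$ or $V$. This proves Theorem A (4).

**3.5.** We turn to Theorem A (2). Fix $z_0\in M$. Choose a Borel subalgebra of $\mathfrak g$ for which the null vector $z_0$ is a highest weight vector of $\mathbb C^n$, of weight $\varepsilon_1=(1,0,\dots,0)$.

If $Y\in\mathfrak g$ and $Yz_0=cz_0$, Euler's identity gives $(Yf)(z_0)=-\mu c\,f(z_0)$ for $f\in S^\mu(\Xi)$. Thus evaluation at $z_0$ is a highest weight vector of weight $\mu\varepsilon_1$ in the dual module. The centre $\mathcal Z(\mathfrak g)$ of the enveloping algebra acts on this vector by the character $\chi_\lambda$ with Harish-Chandra parameter
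$$
\lambda=\mu\varepsilon_1+\left(\tfrac n2-1,\tfrac n2-2,\dots,0\right)=\left(1,\tfrac n2-2,\dots,1,0\right).
$$

Transposing, we get $(Cf)(z_0)=\chi_{-\lambda}(C)f(z_0)$ for all $C\in\mathcal Z(\mathfrak g)$ and all $f$. Now $C$ commutes with $SO(p)\times SO(q)$, which is transitive on $M$. Hence $Cf=\chi_{-\lambda}(C)f$. Finally, $-\lambda$ is Weyl conjugate to $\lambda$, because one coordinate of $\lambda$ is zero. This completes the proof of Theorem A. ∎

**3.6.** It remains to finish the proof of Theorem B. As $\min\Lambda\ge\frac12$, the completion of $V$ for (3.1.1) is the subspace
$$
\overline V=\Big\{\sum_{\alpha\in\Lambda}f_\alpha:\ f_\alpha\in V_\alpha,\ \sum_\alpha\alpha\|f_\alpha\|^2_{L^2(M)}<\infty\Big\}\subset L^2(M).
$$
By Fact 2.1, each of the equations $D_pf=D_qf$ and $\widetilde\Delta_Mf=0$ says that only the $V_\alpha$ occur in the expansion of $f$. For such $f$, the summability condition says that $f\in\mathcal V$. This gives both descriptions of $\overline V$, and the norm formula follows from $D_pf=D_qf$.

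By Theorem 3.3, each $\gamma\in G$ extends to a unitary operator on $\overline V$. For $f\in V$ the map $\gamma\mapsto\gamma f$ is smooth into $C^\infty(M)$, hence into $\overline V$. By density, the representation on $\overline V$ is strongly continuous. Its $(\mathfrak g,K)$-module is $V_K$, so the argument at the end of §3.4 shows that it is irreducible. ∎

*Remark 3.6.* For $(p,q)=(2,2)$ we have $\Lambda=\mathbb N$. Theorem 3.3 still holds, but the form vanishes on the constants $V_0$, and it unitarizes $V/\mathbb C$. This agrees with the exceptional case in [9, Remark 3.6.2].
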